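# Coherence of free group mapping tori follows from the Hilbert basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Feighn and Handel proved that the mapping torus of an injective endomorphism of a free group of any rank is coherent. They also showed that its finitely generated subgroups have presentations of a special form, and so are of finite type. We give a short proof of both statements. It uses only the Hilbert basis theorem and textbook facts about free groups and HNN-extensions.

## 1. Introduction

A group in which every finitely generated subgroup has a finite presentation is called *coherent*. Free groups and surface groups have this property, and so do 3-manifold groups, by work of Scott [Sco73] and of Shalen. The product $F_2\times F_2$ does not [Sta77].

Given groups $F\le G$ and an injective homomorphism $\Psi:F\to G$, the *mapping torus* of $\Psi$ is the HNN-extension

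$$M(\Psi)=\langle\, G,t \mid tgt^{-1}=\Psi(g)\ \text{ for } g\in F\,\rangle .$$

The case in which $F=G$ is free is analogous to that of a fibered 3-manifold. Feighn and Handel [FH99] proved the following, solving a problem from Baumslag's list [Bau74].

**THEOREM 1.1 (Main Theorem).** *If $\Phi$ is an injective endomorphism of a free group, of finite or infinite rank, then $M(\Phi)$ is coherent.*

They also described the subgroups. Write $\mathcal M$ for the class of groups $M(\Psi)$ with $G$ free and $F$ a free factor of $G$. Write $\mathcal M_0$ for the subclass in which $G$ has finite rank. Extending a basis $A$ of $F$ to a basis $A\sqcup B$ of $G$ gives a *preferred presentation*

$$\langle\, t,A,B \mid tat^{-1}=\Psi(a)\ \text{ for } a\in A\,\rangle .$$

Its 2-complex is a graph of graphs with $\pi_1$-injective attaching maps, and is therefore aspherical [SW79]. A group in $\mathcal M_0$ is thus finitely presented and of *finite type*, meaning that it has a compact Eilenberg-Mac Lane space. The full result, which contains Theorem 1.1, is this.

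**THEOREM 1.2.** *Every nontrivial finitely generated subgroup of a group in $\mathcal M$ belongs to $\mathcal M_0$. Hence groups in $\mathcal M$ are coherent, and their finitely generated subgroups are of finite type.*

The proof in [FH99] extends Stallings folds [Sta83] to pairs of graphs. It minimizes a relative rank, and its hardest step follows a kernel through a sequence of folds and loop additions. The method was later refined by Linton [Lin25a], [Lin25b]. A second proof of Theorem 1.1 is due to Jaikin-Zapirain and Linton [JZL25]. They show that finitely generated subgroups are of type $\mathrm{FP}_2$, using division rings associated to group algebras and the vanishing of the second $L^2$-Betti number. They then promote $\mathrm{FP}_2$ to finite presentability by a theorem on groups acting on trees. Their method reaches many other groups, but it does not supply preferred presentations.

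The proof given here needs neither folding nor homological finiteness properties. One reduces to a free group $K$ generated by the forward orbit of a finite set under an endomorphism. The abelianization of $K$ is then a finitely presented $\mathbb Z[x]$-module. We take a smallest free factor of $K$ in which the finitely many module relations are visible, and show that it serves as the group $F$ above. Abelian information suffices because a homomorphism of free groups that is injective on abelianizations is injective.

Several ingredients have earlier sources. The reductions in §2 are those of [FH99, §2], and we reprove them. The decomposition in our Main Proposition is implicit in [FH99, §6], and Linton derives it from graph pairs in [Lin25a, §4]. Baumslag [Bau71] used finitely generated modules over a principal ideal domain to prove that finitely generated free-by-cyclic groups are residually finite. The lemmas of §3 are classical, and the smallest free factor containing a subgroup is familiar from the theory of algebraic extensions [MVW07]. The contribution of this paper is the argument of §4, which to our knowledge is new.

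## 2. Preliminaries

We use three standard facts without further comment: subgroups of free groups are free, a surjection between free groups of the same finite rank is an isomorphism, and the base group of an HNN-extension embeds in it [LS77, Chapters I and IV].

The following construction, from [FH99, Proposition 2.1], is needed both here and in §4.

*Definition* 2.1. Let $G=F*D$ be a free group and let $\Psi:F\to G$ be an injective homomorphism. Put $D_0=D$, let $D_1,D_2,\dots$ be further copies of $D$, and write $d_i\in D_i$ for the copy of $d\in D$. The *unrolling* of $\Psi$ is the endomorphism $\hat\Psi$ of the free group

$$P=F*D_0*D_1*D_2*\cdots$$

that equals $\Psi$ on $F$ and sends each $d_i$ to $d_{i+1}$. We regard $G=F*D_0$ as a subgroup of $P$.

**LEMMA 2.2.** *The endomorphism $\hat\Psi$ is injective, and $M(\hat\Psi)\cong M(\Psi)$.*

*Proof.* The map $\hat\Psi$ is the free product of the injections $F\to F*D_0$ and $D_0*D_1*\cdots\to D_1*D_2*\cdots$. In $M(\hat\Psi)$, the relations $td_it^{-1}=d_{i+1}$ say exactly that $d_i=t^id_0t^{-i}$. Using them to eliminate $D_1,D_2,\dots$ leaves the presentation of $M(\Psi)$. $\square$

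Say that an endomorphism $\theta$ of a group $K$ is *finitely based* if there is a finite set $S\subset K$ such that $\bigcup_{i\ge0}\theta^i(S)$ generates $K$.

**LEMMA 2.3.** *Let $\Phi$ be an injective endomorphism of a free group $\mathbb F$, and let $H\le M(\Phi)$ be finitely generated. Then either $H$ is free, or $H\cong M(\theta)$ for a finitely based injective endomorphism $\theta$ of a free group.*

*Proof.* For $g\in\mathbb F$ we have $tg=\Phi(g)t$ and $gt^{-1}=t^{-1}\Phi(g)$. So every element of $M(\Phi)$ can be written as

$$t^{-q}g\,t^{r},\qquad g\in\mathbb F,\quad q,r\ge0. \tag{1}$$

Let $p:M(\Phi)\to\mathbb Z$ be the exponent sum in $t$. By (1), any finite subset of $\operatorname{Ker}(p)$ is conjugated into $\mathbb F$ by a large power of $t$. In particular, $H$ is free if $p(H)=0$.

Otherwise choose $h\in H$ such that $m=p(h)>0$ generates $p(H)$. Multiplying the generators of $H$ by powers of $h$, we get $H=\langle h,S\rangle$ with $S\subset\operatorname{Ker}(p)$ finite. After conjugating by a power of $t$, we may assume that $S\subset\mathbb F$ and $ht^{-m}\in\mathbb F$. Then $h\mathbb Fh^{-1}\subset\mathbb F$, so

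$$K=\langle\, h^iSh^{-i} : i\ge0\,\rangle$$

lies in $\mathbb F$ and is free. Conjugation by $h$ restricts to a finitely based injective endomorphism $\theta$ of $K$.

Let $\tau$ be the stable letter of $M(\theta)$. The inclusion of $K$ and the assignment $\tau\mapsto h$ define a surjection $M(\theta)\to H$. As in (1), an element of its kernel has the form $\tau^{-q}g\tau^r$ with $g\in K$, and then $h^{-q}gh^r=1$. Applying $p$ gives $q=r$, and so $g=1$. The surjection is therefore an isomorphism. $\square$

Everything now rests on one statement about free groups, which is proved in §4.

**PROPOSITION 2.4 (Main Proposition).** *Let $\theta$ be a finitely based injective endomorphism of a free group $K$. Then there are finitely generated subgroups $F,D\le K$ such that*

- $\langle F,\theta(F)\rangle=F*D$, *and*
- $K=F*D*\theta(D)*\theta^2(D)*\cdots$.

*Proof of Theorem* 1.2 *assuming Proposition* 2.4. Let $H$ be a nontrivial finitely generated subgroup of a group in $\mathcal M$. By Lemma 2.2, the ambient group is the mapping torus of an injective endomorphism of a free group, so Lemma 2.3 applies.

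If $H$ is free of rank $r\ge1$, then $H\in\mathcal M_0$: take $F$ trivial and $G$ of rank $r-1$. Otherwise $H\cong M(\theta)$ with $\theta$ as in Proposition 2.4. Let $\Psi:F\to F*D$ be the restriction of $\theta$. The decomposition of $K$ identifies $\theta$ with the unrolling $\hat\Psi$. By Lemma 2.2, $H\cong M(\Psi)\in\mathcal M_0$. $\square$

*Remark* 2.5. If $t\in H$, we may take $h=t$ in Lemma 2.3, so that $\theta$ is a restriction of $\Phi$. Bases $A$ of $F$ and $B$ of $D$ are then finite subsets of $\mathbb F$ with $\langle A,\Phi(A)\rangle=\langle A,B\rangle$, and they give a preferred presentation of $H$. This is the precise form of [FH99, Proposition 2.3].

## 3. Abelianizations and free factors

We recall two classical lemmas, with proofs. The first is a special case of a theorem of Stallings [Sta65], and the second is part of the Kurosh subgroup theorem. Ranks may be infinite in both.

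**LEMMA 3.1.** *Let $\pi:Q\to K$ be a homomorphism of free groups. If the induced map $Q^{\rm ab}\to K^{\rm ab}$ is injective, then so is $\pi$.*

*Proof.* Each element of $Q$ lies in a free factor $L$ of some finite rank $r$, so it is enough to show that $\pi|_L$ is injective. The composition $\mathbb Z^r\cong L^{\rm ab}\to Q^{\rm ab}\to K^{\rm ab}$ is injective and factors through $\pi(L)^{\rm ab}$. The free group $\pi(L)$ therefore has rank at least $r$. It is generated by $r$ elements, so its rank is exactly $r$, and $L\to\pi(L)$ is an isomorphism. $\square$

**LEMMA 3.2.** *Let $F$ be a free factor of a free group $P$, and let $Q\le P$. Then $Q\cap F$ is a free factor of $Q$. In particular, $F$ is a free factor of every subgroup of $P$ that contains it.*

*Proof.* Realize $P$ by a rose in which $F$ is carried by a subrose, and pass to the based cover corresponding to $Q$. The component of the preimage of the subrose that contains the basepoint has fundamental group $Q\cap F$. Extending a maximal tree of this component to a maximal tree of the cover extends a basis of $Q\cap F$ to a basis of $Q$. $\square$

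## 4. Conclusion

*Proof of the Main Proposition.* Fix a finite set $S$ whose forward orbit under $\theta$ generates $K$. Then $K$ is the increasing union of the finitely generated subgroups

$$K_n=\langle S,\theta(S),\dots,\theta^n(S)\rangle .$$

*Step* 1 (Choosing $n$). Make $K^{\rm ab}$ a $\mathbb Z[x]$-module by letting $x$ act as $\theta$. Let $E$ be the free $\mathbb Z[x]$-module with basis $\{e_s : s\in S\}$, and map $E$ onto $K^{\rm ab}$ by sending $e_s$ to the class of $s$. By the Hilbert basis theorem, the kernel is generated by finitely many elements

$$\rho_j=\sum_{s,i}c_{j,s,i}\,x^ie_s,\qquad c_{j,s,i}\in\mathbb Z .$$

The corresponding products

$$w_j=\prod_{s,i}\theta^i(s)^{c_{j,s,i}},$$

taken in any fixed order, lie in $[K,K]=\bigcup_n[K_n,K_n]$. Fix $n$ so large that only exponents $i\le n$ occur in the $\rho_j$, and every $w_j$ lies in $[K_n,K_n]$.

*Step* 2 (Choosing $F$ and $D$). Being finitely generated, $K_n$ is contained in a free factor of $K$ of finite rank. Let $F$ be such a free factor of least rank, and put $G=\langle F,\theta(F)\rangle$. By Lemma 3.2 we can write $G=F*D$, and $D$ is finitely generated because $G$ is.

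Let $\hat\Psi:P\to P$ be the unrolling of $\Psi=\theta|_F:F\to G$. Thus $G$ is a subgroup of both $P$ and $K$. Define $\pi:P\to K$ to be the identity on $F$ and to send $d_i$ to $\theta^i(d)$. Then $\pi$ is the identity on $G$, and checking on each free factor gives

$$\pi\hat\Psi=\theta\pi .$$

The proposition will follow once we know that $\pi$ is an isomorphism.

*Step* 3 (A copy of $K$ in $P$). Since $S\subset F$, we may define

$$Q=\langle\, \hat\Psi^i(S) : i\ge0\,\rangle\le P .$$

This is a $\hat\Psi$-invariant free group, and $\pi(Q)=K$. The maps $\hat\Psi$ and $\theta$ agree on $F\supset K_n$, so $\hat\Psi^i(s)=\theta^i(s)$ for all $s\in S$ and $i\le n$. In particular, $K_n\le Q$.

Let $x$ act on $Q^{\rm ab}$ as $\hat\Psi$. The map of Step 1 factors into surjections of $\mathbb Z[x]$-modules

$$E\longrightarrow Q^{\rm ab}\longrightarrow K^{\rm ab},$$

where the first sends $e_s$ to the class of $s$ and the second is induced by $\pi$. The first map sends $\rho_j$ to the class of $w_j$, which is zero because $w_j\in[K_n,K_n]\le[Q,Q]$. Since the $\rho_j$ generate the kernel of the composition, the second map is injective. By Lemma 3.1, $\pi|_Q:Q\to K$ is an isomorphism.

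*Step* 4 ($Q=P$). By Lemma 3.2, $L=Q\cap F$ is a free factor of $Q$. The isomorphism $\pi|_Q$ is the identity on $L$, so $L$ is also a free factor of $K$. Moreover $K_n\le L\le F$. By Lemma 3.2 again, $L$ is a free factor of $F$, and the minimality of the rank of $F$ forces $L=F$.

Thus $Q$ contains $F$. Being $\hat\Psi$-invariant, it contains $\langle F,\hat\Psi(F)\rangle=F*D_0$, and then every $D_i=\hat\Psi^i(D_0)$. Hence $Q=P$, and $\pi$ is an isomorphism by Step 3. $\square$
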